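# Absence of diffusion in a planar random lattice and the size of the transmission channel: Rigorous results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional Anderson model with box-distributed site energies, at arbitrary nonzero disorder. First, we deduce from a recent fixed-energy estimate that the mean square displacement of a wave packet stays bounded for all time. Second, we analyze the transmission $T$ through an $L\times L$ sample. Call a site sensitive if reversing the sign of its energy changes $T$ by more than a given percentage. We prove that the expected number of sensitive sites is at most $L^{1+o(1)}$, and equals $L^{1+o(1)}$ for periodic transverse boundary conditions. The channel seen in simulations therefore has the volume exponent of a line. We also prove that the variance of $\ln T$ is at most $L^{1+o(1)}$.

## I. Introduction

Waves scattered by a random potential can interfere so strongly that transport stops [1]. Scaling theory predicts that in two dimensions this happens however weak the disorder is [2]. Markoš [3] illustrated the effect with two simulations on the square lattice, with disorder width $W$ and hopping amplitude $V$. In the first, the spreading of a wave packet saturated for $W/V=6$ and $8$. In the second, following an idea of Pichard, he reversed the sign of one site energy at a time and marked the sites where this changed the transmission appreciably. At strong disorder the marked sites formed a narrow channel.

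Much is known rigorously about the first observation. Localization at large disorder was established in Refs. [4,5], and Schenker [6] proved dynamical localization for $W/V>45.6$. A recent preprint of OpenAI [7] proves that the spectrum is pure point for every $W>0$, by means of a fractional-moment estimate at each fixed energy. Yang and Yin [8] note that this estimate also gives exponential decay of eigenfunctions. Ref. [7] explicitly claims neither uniformity in energy nor dynamical localization.

The second observation is understood only heuristically, through an analogy with directed polymers [9]. Simulations support the analogy: they indicate a variance of $\ln T$ of order $L^{2/3}$ [10], and they show pinning and chaos of the dominant paths [11]. Concentration bounds are known when all paths have positive weights, as in first-passage percolation [12] or for the Green function outside the spectrum [13]. Inside the spectrum the amplitudes have zeros and poles, and those arguments do not apply. Lower bounds on fluctuations in strips are given in Ref. [14]. We know of no earlier proof, at any disorder, that the marked sites form a vanishing fraction of the sample or that $\operatorname{Var}\ln T=o(L^2)$.

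Section II defines the model and states the localization estimate that we import. In Section III we derive dynamical localization for every $W>0$, by a short argument with standard tools. Section IV contains the main result, which gives the sharp exponent for the number of marked sites and bounds the fluctuations of $\ln T$. Auxiliary estimates are proved in the Appendices.

## II. The model

We set $V=\hbar=1$ and $h=W/2$. The Hamiltonian on $\mathbb Z^2$ is
$$
(H\psi)(x)=\epsilon_x\psi(x)+\sum_{y\sim x}\psi(y),
$$
where the $\epsilon_x$ are independent and uniform on $[-h,h]$. Its spectrum is $[-4-h,4+h]$. Distances are taken in the maximum norm, and $B_\rho(x)$ is the square of radius $\rho$ about $x$. We write $G_B=(H_B-E)^{-1}$ for the Green function of the restriction of $H$ to $B$.

The sample is $\Lambda=\{1,\dots,L\}^2$, with either hard walls or periodic conditions in the transverse direction. The leads enter through deterministic complex symmetric matrices $\Sigma_1,\Sigma_2$, supported on the first and the last column. We assume that $\|\Sigma_i\|\le1$ and that $\Gamma_i=-2\operatorname{Im}\Sigma_i$ is nonnegative and nonzero. The ideal leads of Ref. [3] have these properties for $|E|<4$ and large $L$. The transmission is [15]
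$$
T=\|t\|^2,\qquad t=\Gamma_1^{1/2}G\,\Gamma_2^{1/2},\qquad G=K^{-1},\qquad K=H_\Lambda+\Sigma_1+\Sigma_2-E, \tag{1}
$$
where $\|t\|$ is the Hilbert–Schmidt norm. Note that $G$ is symmetric and $\operatorname{Im}K\le0$.

We import the following estimate.

**Fixed-energy estimate** (Ref. [7], Theorem 10.1). *For $W>0$ and $|E|<4+h$ there are $s\in(0,1)$ and $C,c>0$ such that the Green function $\mathcal G_N$ of the torus of side $3^N$ satisfies $\limsup_{N\to\infty}\mathbb E|\mathcal G_N(0,y;E)|^s\le Ce^{-c|y|}$ for all $y$.*

This is a weak form of that theorem, as it is described in the introduction of Ref. [7] and in Ref. [8]. We have not checked the proof in that preprint.

For $B=B_\rho(0)$ and $y\in B$, the resolvent identity gives
$$
G_B(0,y)=\mathcal G_N(0,y)+\sum_{w\in B,\ w'\notin B,\ w\sim w'}\mathcal G_N(0,w')\,G_B(w,y).
$$
Fractional moments of $G_B$ are uniformly bounded (Lemma 1(ii) below). The Cauchy–Schwarz inequality therefore yields, with $s_0=s/2$ and new constants,
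$$
\mathbb E|G_{B_\rho(0)}(0,y)|^{s_0}\le Ce^{-c\rho}\qquad(|y|=\rho). \tag{2}
$$
Equation (2) is all that we use from Ref. [7]. For $W>45.6$ it follows from Ref. [6], so in that range our results do not depend on the preprint.

## III. Absence of diffusion at every disorder

**Theorem 1.** *For every $W>0$ there are $C,c>0$ such that*
$$
\mathbb E\sup_{\tau\in\mathbb R}|\langle x|e^{-i\tau H}|y\rangle|\le Ce^{-c|x-y|}. \tag{3}
$$
*Hence $\mathbb E\sup_\tau\langle r^2(\tau)\rangle<\infty$ for every normalized initial state supported in a fixed finite set, even if the state depends on the potential.*

*Proof.* We use three known facts about the box distribution [16,17].

(a) For sufficiently small $s>0$ there is $C_s$ with the following property. If
$$
C_s\rho^2\sum_{|y|=\rho}\mathbb E|(H_{B_\rho(0)}-z)^{-1}(0,y)|^s<\tfrac12 \tag{4}
$$
for some $\rho\ge1$ and some $z$ with $\operatorname{Im}z>0$, then $\mathbb E|(H-z)^{-1}(x,y)|^s\le Ce^{-c|x-y|}$. The constants depend only on $W,s,\rho$.

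(b) If this decay holds uniformly for $\operatorname{Re}z$ in an interval and all small $\operatorname{Im}z>0$, then (3) holds with the spectral projection on that interval inserted.

(c) At the band edges $z=\pm(4+h)$, the Lifshitz-tail estimate gives (4) for large $\rho$.

By (2) and (c), every $E\in[-4-h,4+h]$ satisfies (4) for some $s$ and $\rho$. For fixed $\rho$, the left side of (4) is continuous on $\operatorname{Im}z\ge0$. Indeed, the Green function is almost surely continuous at any given $z$, and a higher fractional moment is uniformly bounded. So (4) holds in a half-disc about $E$.

Finitely many such half-discs cover the spectrum. Applying (a) and (b) to each and adding the bounds proves (3). The last assertion follows from $|\psi_\tau(x)|^2\le|\psi_\tau(x)|\le\sum_y|\langle x|e^{-i\tau H}|y\rangle|$, where $y$ runs over the initial support. ∎

## IV. Transmission through a disordered sample: How many sites does the electron use?

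Let $T^{(x)}$ be the transmission after the replacement $\epsilon_x\to-\epsilon_x$. The number of sensitive sites is
$$
N_\delta=\#\{x\in\Lambda:\ |T^{(x)}/T-1|>\delta\}.
$$
The thresholds used in Ref. [3] include $\delta=0.01$, $0.1$ and $1$.

**Theorem 2.** *Let $W>0$, $|E|<4+h$ and $\kappa,\delta>0$. For all $L\ge L_0(W,E,\kappa,\delta)$ and all leads as in Section II, the following hold.*

*(a) $\sum_x\mathbb E\min\{1,|T^{(x)}/T-1|\}\le L^{1+\kappa}$ and $\mathbb EN_\delta\le L^{1+\kappa}$.*

*(b) For periodic transverse conditions, $\mathbb EN_\delta\ge L^{1-\kappa}$.*

*(c) $\operatorname{Var}\ln T\le L^{1+\kappa}$. For periodic transverse conditions, also $\mathbb E\ln T\le-cL$, so that $\ln T/\mathbb E\ln T\to1$ in mean square.*

The idea of the proof is to sort the sites by the size of the wave arriving from one lead. There are only $O(L\ln L)$ such levels. Distant sites on one level act in parallel, so their contributions to the amplitude add. Resonances give these contributions Cauchy tails, and only logarithmically many terms of such a sum can matter. Heavy resonance tails also play a central role in Ref. [18], and resonant cells and resampling appear in Ref. [7], in both cases for other purposes.

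Throughout, $L$ is large. Constants may depend on $W,E,\kappa,\delta$, but not on $L$, the leads, or the vectors $a,b$ introduced next.

### A. A single amplitude

Fix nonzero vectors $a$ and $b$ supported on the first and the last column, and put
$$
F=a^{\mathsf T}Gb,\qquad u=Ga,\qquad v=Gb,\qquad g_x=G(x,x).
$$

Almost surely $F\ne0$. To see this, join a point $y$ of the support of $a$ to a point $y'$ of the support of $b$, by a shortest path among those meeting the end columns only at $y,y'$. Send all energies off the path to infinity. Then $F$ tends to $\pm a(y)b(y')$ divided by a tridiagonal determinant, so $F$ is a nonzero rational function. The same argument shows that $T>0$, and that $u$ and $v$ do not vanish away from the end columns.

The dependence on one energy is given by the rank-one formula
$$
g_x=\frac1{\epsilon_x-p_x},\qquad F=F_x^\infty+\frac{A_x}{\epsilon_x-p_x},\qquad A_x=\frac{u(x)v(x)}{g_x^2}. \tag{5}
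$$
Here $p_x,A_x,F_x^\infty$ do not depend on $\epsilon_x$, and $\operatorname{Im}p_x\ge0$.

Let $R=\lceil C_0\ln L\rceil$, with $C_0$ fixed below. A *bulk* site is one at distance more than $R$ from the end columns and from any hard wall. Only $O(L\ln L)$ sites lie outside the bulk.

Put $Q=\det K$, and let a hat denote multiplication by $Q$. The polynomials $Q,\hat F,\hat u_x,\hat v_x,\hat G_{xy}$ are multi-affine, that is, affine in each energy separately. Given a set $B$ of sites, freeze the energies outside $B$. Let $\|P\|_B$ be the maximum of $|P|$ over the energies in $B$, and let $\mathbb E_B$ and $\mathbb P_B$ refer to averaging over them. Define
$$
J_x^B=\frac{\|\hat u_x\|_B\,\|\hat v_x\|_B}{\|\hat F\|_B\,\|Q\|_B}.
$$

In the upper bounds, a superscript $(x)$ may mean that $\epsilon_x$ is replaced either by $-\epsilon_x$ or by an independent copy, which is then averaged as well. The proofs cover both cases.

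**Lemma 1.** *Let $0<s<1$. The following hold with constants depending only on $|B|,s,W,E$.*

*(i) $\mathbb E_B(\|P\|_B/|P|)^s\le C$ for every nonzero multi-affine $P$.*

*(ii) $\|\hat G_{xy}\|_B\le C\|Q\|_B$ for $x,y\in B$, and hence $\mathbb E|G(x,y)|^s\le C$. This also holds for restrictions of $K$, and uniformly for finite restrictions of $H-z$ with $\operatorname{Im}z\ge0$.*

*(iii) If $x\sim y$, $x$ is a bulk site, and $B$ contains all neighbors of $x$ and $y$, then $\|\hat v_y\|_B\le C\|\hat v_x\|_B$ and $\|\hat u_y\|_B\le C\|\hat u_x\|_B$.*

*(iv) For $x\in B$, $\ \mathbb E_B\min\{1,|F^{(x)}/F-1|\}\le C\big(\sum_{y\in B}J_y^B\big)^s$.*

The next lemma says that a local change of the potential can bring the pole $p_x$ within reach of $\epsilon_x$.

**Lemma 2.** *There are $r\ge1$, $c_0>0$ and a compact interval $\mathcal I\subset(-h,h)\setminus\{0\}$, depending only on $W,E$, with the following property. Define*
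$$
\mathcal C_x=\{\operatorname{Re}p_x\in\mathcal I\ \text{ or }\ \operatorname{Im}p_x\ge c_0\},\qquad f_x=\mathbf 1_{\mathcal C_x}\min\{1,|A_x/F|\}.
$$
*If $x$ is a bulk site and $B\supset B_r(x)$, then $\mathbb E_Bf_x\ge c\min\{1,J_x^B\}$, where $c$ also depends on $|B|$.*

We also need two probabilistic estimates.

**Lemma 3.** *Let $h'<h$, $q_1,\dots,q_n\in[-h',h']$ and $\zeta,A_1,\dots,A_n\in\mathbb C$, with the $A_j$ nonzero. Put $X=\zeta+\sum_jA_j/(\epsilon_j-q_j)$. Then*
$$
\mathbb E\sum_j\min\{1,|A_j/X|\}\le C(h,h')\,(1+\ln n).
$$

**Lemma 4.** *Let $\gamma,\gamma'$ be independent standard complex Gaussian vectors. For matrices $A$ and $t\neq0$,*
$$
\mathbb E\min\Big\{1,\frac{|\gamma^{\mathsf T}A\gamma'|}{|\gamma^{\mathsf T}t\gamma'|}\Big\}\asymp\min\Big\{1,\frac{\|A\|}{\|t\|}\Big\},
$$
*with absolute constants.*

Lemmas 1 and 2 are proved in Appendix A, and Lemmas 3 and 4 in Appendix B.

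### B. Sites acting in parallel

**Proposition.** $\ \sum_{x\ \mathrm{bulk}}\mathbb Ef_x\le CL(\ln L)^4$.

*Proof.* Split the bulk into $O(R^2)$ classes, such that distinct sites of a class are more than $R$ apart. It suffices to prove the bound $CL(\ln L)^2$ for one class $\mathcal X$.

Let $\epsilon'$ be an independent copy of the potential, and let $\theta$ be an independent uniform variable on $[0,1]$. Put $w(x)=v(x)/g_x$. Partition $\mathcal X$ into the levels
$$
S_k=\{x\in\mathcal X:\ k+\theta\le\ln|w(x)|<k+\theta+1\},\qquad k\in\mathbb Z.
$$

*Step 1: a likely event.* Put $M=L^{40}$ and $\eta=L^{-n}$, with $n\ge3$ fixed in Step 2. Let $\Omega_1$ be the event that all entries of $G$ have modulus at most $M$ and that, for every bulk site $x$,
$$
|g_x|\ge M^{-1},\qquad |u(x)v(x)|\le M|F|,\qquad |v(y)|\le M|v(x)|\quad(y\sim x), \tag{6}
$$
$$
|G(x,y)|\le\eta\quad(|x-y|>R),\qquad \operatorname{Im}p_x\le\eta. \tag{7}
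$$

Each inequality involving $M$ fails with probability $O(M^{-1/2})$, by Lemma 1:

- For $g_x$, use $p_x=E+\sum_{y,y'\sim x}(K_{\Lambda\setminus\{x\}})^{-1}(y,y')$ and part (ii).
- For $u(x)v(x)/F=\partial_xQ/Q-\partial_x\hat F/\hat F$, where $\partial_x=\partial/\partial\epsilon_x$, use part (i) with $B=\{x\}$.
- For $v(y)/v(x)=\hat v_y/\hat v_x$, use parts (i) and (iii).

For (7), take $B=B_R(x)$ in the resolvent identity
$$
G(x,y)=\mathbf 1_{y\in B}\,G_B(x,y)-\sum_{z\in B,\ z'\notin B,\ z\sim z'}G_B(x,z)\,G(z',y). \tag{8}
$$
The matrix $G_B$ is real, and $\operatorname{Im}p_x=\operatorname{Im}g_x/|g_x|^2$. Thus (2) and Markov's inequality give (7) outside an event of probability $O(L^{-12})$, once $C_0$ is large in terms of $n$.

Let $\Omega\subset\Omega_1$ require in addition, for all $x\in\mathcal X$, that
$$
|\epsilon_x'-\operatorname{Re}p_x|\ge M^{-1},\qquad \operatorname{dist}(\ln|w(x)|-\theta,\mathbb Z)\ge M^{-1}. \tag{9}
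$$
Then $\mathbb P(\Omega^c)\le L^{-10}$.

The event $\Omega_1$ depends only on $\epsilon$. Any two bulk sites are joined by at most $2L$ steps inside the bulk. By (6), at most $CL\ln L$ levels are therefore nonempty on $\Omega_1$.

*Step 2: resampling one level.* Fix $k$ and put $S=S_k(\epsilon)$. Let $\tilde\epsilon$ equal $\epsilon'$ on $S$ and $\epsilon$ elsewhere, and mark quantities computed from $\tilde\epsilon$ by a tilde. We work on $\Omega$. Write $O_*(Y)$ for a quantity bounded by $L^{C}Y$, with $C$ independent of $n$ and $k$. We take $n$ large enough to make every $O_*(\eta)$ below smaller than $L^{-2}M^{-1}$.

With $D=\operatorname{diag}(\epsilon'_x-\epsilon_x)_{x\in S}$, we have
$$
\tilde G=G-G_{\cdot S}\,\mathsf M\,G_{S\cdot},\qquad \mathsf M=(1+DG_{SS})^{-1}D.
$$
The off-diagonal entries of $G_{SS}$ have modulus at most $\eta$. The diagonal entries of $1+DG_{SS}$ equal $(\epsilon_x'-p_x)/(\epsilon_x-p_x)$ and have modulus at least $M^{-2}$. A Neumann series gives
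$$
\mathsf M=\operatorname{diag}(m_x)+O_*(\eta),\qquad m_x=\frac{(\epsilon_x'-\epsilon_x)(\epsilon_x-p_x)}{\epsilon_x'-p_x}=O_*(1).
$$

For $x\in S$ we have $e^k/M\le|v(x)|\le e^{k+2}M$. Together with (6), this gives
$$
\max_{x,x'\in S}|u(x)v(x')|=O_*(|F|). \tag{10}
$$
This is the property for which the levels were introduced.

Put $\lambda_y=1-g_ym_y=(\epsilon_y-p_y)/(\epsilon'_y-p_y)$ for $y\in S$, and $\lambda_y=1$ for $y\in\mathcal X\setminus S$. Both $\lambda_y$ and $1/\lambda_y$ are $O_*(1)$. For every $y\in\mathcal X$,
$$
\tilde g_y=\lambda_yg_y+O_*(\eta),\qquad \tilde v(y)=\lambda_yv(y)+O_*(\eta e^k),\qquad \tilde u(y)=\lambda_yu(y)+O_*\big(\eta\max_S|u|\big).
$$
In particular,
$$
\tilde w(y)=w(y)\big(1+O_*(\eta)\big)+O_*(\eta e^k).
$$
If $|w(y)|\ge e^{k-1}$, the margin in (9) keeps $y$ on its level. Otherwise $|\tilde w(y)|<e^k$. Hence
$$
S_k(\tilde\epsilon)=S_k(\epsilon). \tag{11}
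$$

Using (10), we also obtain, for $x\in S$,
$$
\tilde p_x=p_x+O_*(\eta),\qquad \tilde A_x=A_x+O_*(\eta|F|),\qquad \tilde F=X_k+O_*(\eta|F|), \tag{12}
$$
where
$$
X_k=F+\sum_{x\in S}A_x\Big[\frac1{\epsilon_x'-\operatorname{Re}p_x}-\frac1{\epsilon_x-p_x}\Big].
$$
Replacing $p_x$ by its real part in the first fraction is justified by (7) and (9). In particular $|\tilde F|\le M_1|F|$, where $M_1$ is a fixed power of $L$ independent of $n$.

*Step 3: exchanging the two copies.* Let $\mathcal E_k$ be the event (11). For a deterministic set $S$, exchanging $\epsilon$ and $\epsilon'$ on $S$ preserves the probability measure. It also maps the event $\mathcal E_k\cap\{S_k(\epsilon)=S\}$ onto itself and interchanges $\epsilon$ with $\tilde\epsilon$. Summing over $S$ gives
$$
\mathbb E\Big[\mathbf 1_{\mathcal E_k}\mathbf 1_{|\tilde F|\le M_1|F|}\sum_{x\in S_k}f_x\Big]
=\mathbb E\Big[\mathbf 1_{\mathcal E_k}\mathbf 1_{|F|\le M_1|\tilde F|}\sum_{x\in S_k}\tilde f_x\Big].
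$$
On $\Omega$ the two indicators on the left equal one for every $k$. The levels partition $\mathcal X$, and $f_x,\tilde f_x\le1$. Therefore
$$
\sum_{x\in\mathcal X}\mathbb Ef_x\le2L^2\,\mathbb P(\Omega^c)+\sum_k\mathbb E\Big[\mathbf 1_\Omega\mathbf 1_{|F|\le M_1|\tilde F|}\sum_{x\in S_k}\tilde f_x\Big]. \tag{13}
$$

*Step 4: summation.* Choose $h'<h$ with $\mathcal I\subset(-h',h')$, and put $S_k'=\{x\in S_k:|\operatorname{Re}p_x|\le h'\}$. On the event in (13), the errors $O_*(\eta|F|)$ are also $O_*(\eta|\tilde F|)$. Hence (7) and (12) give
$$
\tilde f_x\le2\,\mathbf 1_{x\in S'_k}\min\{1,|A_x/X_k|\}+L^{-2}.
$$
Insert this in (13) and enlarge the event to $\Omega_1$. Condition on $\epsilon$, on $\theta$, and on $\epsilon'$ outside $S_k'$. By Lemma 3, the first term contributes at most $C\ln L$ for each nonempty level. The second term contributes at most $1$ in total. There are at most $CL\ln L$ nonempty levels, which proves the claim. ∎

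### C. The upper bound

We now pass from $f_x$ to the actual effect of changing $\epsilon_x$. Assume $\kappa<1/2$ and fix an integer $m\ge12/\kappa$. Put $B_j=B_{jr}(x)$ for $0\le j\le m$, and suppose that $B_m$ lies in the bulk. This excludes only $O(L\ln L)$ sites $x$.

The numbers $\Pi_j=\|\hat F\|_{B_j}\|Q\|_{B_j}$ are nondecreasing in $j$, and $\Pi_0\ge|\hat FQ|$. By Lemma 1(i), $\Pi_m\le L^{12}\Pi_0$ outside an event of probability $O(L^{-3})$. When this inequality holds, at least one of the events
$$
\mathcal H_j=\{\Pi_{j+1}\le L^\kappa\,\Pi_j\},\qquad 0\le j<m,
$$
occurs. The event $\mathcal H_j$ depends only on the energies outside $B_j$. On it, $J_y^{B_j}\le L^\kappa J_y^{B_{j+1}}$ for $y\in B_j$.

With $s=1-\kappa/2$, every $Y\ge0$ satisfies
$$
\min\{1,Y\}^s\le L^\kappa\min\{1,Y\}+L^{-2+\kappa}. \tag{14}
$$
Apply Lemma 1(iv) in $B_j$, then (14), and then Lemma 2 in $B_{j+1}$. The last step is allowed because $B_r(y)\subset B_{j+1}$ for $y\in B_j$. We obtain
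$$
\mathbb E\big[\mathbf 1_{\mathcal H_j}\min\{1,|F^{(x)}/F-1|\}\big]\le CL^{2\kappa}\sum_{y\in B_j}\mathbb Ef_y+CL^{-2+\kappa}.
$$
Summing over $j$ and $x$, and using the Proposition,
$$
\sum_{x\in\Lambda}\mathbb E\min\{1,|F^{(x)}/F-1|\}\le CL^{1+2\kappa}(\ln L)^4. \tag{15}
$$

Now take $a=\Gamma_1^{1/2}\gamma$ and $b=\Gamma_2^{1/2}\gamma'$, with Gaussian vectors independent of the potential. Then $F=\gamma^{\mathsf T}t\gamma'$. Also
$$
\min\{1,|T^{(x)}/T-1|\}\le3\min\{1,\|t^{(x)}-t\|/\|t\|\}.
$$
By Lemma 4, averaging (15) over $\gamma,\gamma'$ gives (15) with $T$ in place of $F$. Since $\kappa$ is arbitrary, this and Markov's inequality prove Theorem 2(a).

### D. The lower bound

Take periodic transverse conditions and fix a bulk column. Let $\chi$ be the indicator of that column and all columns to its left, and write $x'$ for the right neighbor of $x$. Evaluating $G[\chi,K]G=G\chi-\chi G$ between $a$ and $b$ gives
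$$
F=\sum_{x\in\text{column}}Z_x,\qquad Z_x=u(x')v(x)-u(x)v(x'). \tag{16}
$$
Thus $\sum_x\min\{1,|Z_x/F|\}\ge1$.

Each $Z_x$ is a linear combination of $2\times2$ minors of $G$. By Jacobi's identity, $\hat Z_x$ is a linear combination of minors of $K$, so it is multi-affine. Take $B=B_{r+1}(x)$. From $Q\hat Z_x=\hat u_{x'}\hat v_x-\hat u_x\hat v_{x'}$ and Lemma 1(iii), we get $\|Q\|_B\|\hat Z_x\|_B\le C\|\hat u_x\|_B\|\hat v_x\|_B$. Consequently
$$
|Z_x/F|\le CJ_x^B\,\|\hat F\|_B/|\hat F|.
$$
Lemma 1(i), Eq. (14) and Lemma 2 now give
$$
1\le CL^\kappa\sum_{x\in\text{column}}\mathbb Ef_x+CL^{-1+\kappa}. \tag{17}
$$

In the matrix version of (5), write $t=t_x^\infty+\mathsf A_x/(\epsilon_x-p_x)$. Put $\Delta_x=\min\{1,\|\mathsf A_x\|/\|t_x^\infty\|\}$. The average of $\min\{1,\|\mathsf A_x\|/\|t\|\}$ over $\epsilon_x$ is at most $C\Delta_x$. Indeed, if $\Delta_x<1$, then $\|t\|\ge\|t_x^\infty\|/2$ unless $|\epsilon_x-p_x|<2\Delta_x$.

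Averaging (17) over Gaussian $a,b$ and using Lemma 4, we find
$$
\sum_{x\in\text{column}}\mathbb E[\mathbf 1_{\mathcal C_x}\Delta_x]\ge cL^{-\kappa}. \tag{18}
$$
Discarding the cases $\Delta_x<L^{-2}$ and $\operatorname{Im}p_x>L^{-3}$ removes only $O(1/L)$ from this sum, by (7). In the remaining cases $\operatorname{Re}p_x\in\mathcal I$.

Let $\beta>0$ be small. Conditionally on the other energies, $|\epsilon_x+p_x|\le\beta\Delta_x$ has probability at least $c\beta\Delta_x$. On that event $|\epsilon_x-p_x|\ge c$, because $0\notin\mathcal I$. With $\mu=\max\{\|\mathsf A_x\|,\|t_x^\infty\|\}$, it follows that
$$
\|t\|\le C\mu,\qquad \|t^{(x)}\|\ge(\beta^{-1}-1)\mu.
$$
For $\beta$ small in terms of $\delta$, this gives $T^{(x)}>(1+\delta)T$. By (18), each bulk column contains on average at least $cL^{-\kappa}$ sensitive sites. Summing over the columns proves Theorem 2(b), since $\kappa$ is arbitrary.

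### E. Fluctuations of the transmission

Let $\xi_x=\ln(T^{(x)}/T)$, where $\epsilon_x$ is now replaced by an independent copy. We have $T=\|\hat t\|^2/|Q|^2$, with $\hat t$ and $Q$ affine in $\epsilon_x$. Lemma 1(i) also applies to $\|\hat t\|$, by projecting on the direction of its maximal value. Hence $\mathbb Ee^{c|\xi_x|}\le C$. Splitting at $|\xi_x|=C'\ln L$ gives
$$
\mathbb E\xi_x^2\le C(\ln L)^2\,\mathbb E\min\{1,|T^{(x)}/T-1|\}+L^{-2}.
$$
The Efron–Stein inequality [19] states that $\operatorname{Var}\ln T\le\frac12\sum_x\mathbb E\xi_x^2$. The variance bound now follows from Section IV C.

For periodic transverse conditions, apply (16) at the middle column to each entry $G(z,z')$ joining the two end columns. Then apply (8), with squares of radius $\lfloor L/4\rfloor$, to one factor in each term. By (2), Lemma 1(ii) and Hölder's inequality, $\mathbb E|G(z,z')|^{s_0/3}\le L^Ce^{-cL}$. Summing over $z,z'$ and applying Jensen's inequality gives $\mathbb E\ln T\le-c'L$. This completes the proof of Theorem 2. ∎

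## V. Conclusion

We have turned two numerical observations of Ref. [3], the saturation of spreading and the narrowness of the channel, into theorems valid for every $W>0$. For $W\le45.6$ they rest on the fixed-energy estimate of Ref. [7].

The transmission through a sample of $L^2$ sites is sensitive on average to at most $L^{1+o(1)}$ of them, and on a cylinder this exponent is exact. This holds even at $W/V=2$. The homogeneous picture seen there for $L=100$ must therefore disappear in sufficiently large samples.

We have not bounded $L_0$ or the localization length as $W\to0$. We have also not determined the shape of the channel, or how it moves when the disorder is rescaled. The variance exponent $2/3$ suggested by simulations [10] remains open.

## Appendix A: Local estimates

We drop the subscript $B$ from norms. On polynomials of bounded degree in $|B|$ variables all norms are equivalent, and compactness gives $\|PP'\|\ge c\|P\|\|P'\|$. All principal submatrices of $K$ are almost surely invertible, since their determinants are nonzero polynomials.

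**Proof of Lemma 1.** (i) For complex $\alpha,\beta$, direct integration gives $\mathbb E|\alpha+\beta\epsilon_x|^{-s}\le C\max\{|\alpha|,|\beta|\}^{-s}$. Write $P=P_0+\epsilon_xP_1$. One of $P_0,P_1$ has norm at least $c\|P\|$. Integrate over $\epsilon_x$, and apply induction on $|B|$ to that polynomial.

(ii) Replace $\epsilon_y$ by $\epsilon_y-i\tau$ for all $y\in B$. Then $-\operatorname{Im}K\ge\tau\mathbf 1_B$, so the block of $G$ on $B$ has operator norm at most $1/\tau$. For $\tau=1$ this gives $|\hat G_{xy}|\le|Q|$ on the shifted cube of energies. The maximum over that cube is an equivalent norm, which proves the first claim. The second follows from (i) with $B=\{x,y\}$. Only $\operatorname{Im}K\le0$ was used.

(iii) Make the same shift with $\tau$ large, and put $\zeta_x=\epsilon_x-i\tau-E$. The equation $KG=1$ at $y$, together with the bound $1/\tau$, gives
$$
G(y,y)=\zeta_y^{-1}+O(\tau^{-2}),\qquad G(z,y)=O(\tau^{-2})\quad(z\in B\setminus\{y\}).
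$$
The equation at $x$ then gives $G(x,y)=-(\zeta_x\zeta_y)^{-1}+O(\tau^{-3})$. Fixing a large $\tau$, we conclude that $\|\hat G_{xy}\|\ge c\|Q\|$.

The identity $\partial_yv(x)=-G(x,y)v(y)$ reads
$$
\hat G_{xy}\hat v_y=\hat v_x\,\partial_yQ-Q\,\partial_y\hat v_x.
$$
Taking norms proves the claim for $v$. The proof for $u$ is identical.

(iv) For $Q\neq0$, consider the linear map $P\mapsto(P\,\partial_yQ-Q\,\partial_yP)_{y\in B}$ on multi-affine polynomials. Its kernel is exactly $\mathbb CQ$. Its second smallest singular value is therefore positive and continuous in $Q$, hence bounded below on $\|Q\|=1$.

For $P=\hat F$ the components of the image are $\hat u_y\hat v_y$. With $\omega=\sum_{y\in B}J_y^B$, there is thus $\lambda\in\mathbb C$ such that $\|\hat F-\lambda Q\|\le C\omega\|\hat F\|$. We may assume $C\omega\le1/2$, since otherwise the claim is trivial. Then $\|\lambda Q\|\ge\|\hat F\|/2$, and
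$$
|F/\lambda-1|\le2C\omega\,\|Q\|/|Q|.
$$
The same inequality holds for the modified potential, which has the same distribution. Finally,
$$
\min\{1,|F^{(x)}/F-1|\}\le2|F/\lambda-1|+2|F^{(x)}/\lambda-1|.
$$
Raising the left side to the power $s$ only increases it, so (i) completes the proof. ∎

**Proof of Lemma 2.** We first show that $\mathbb P_B(\mathcal C_x)\ge c$. The argument is a local version of Wegner's lower bound on the density of states [20]. It suffices to treat $B=B_r(x)$.

Choose $e_0\ne0$ with $|e_0|<h$ and $|E-e_0|<4$. Choose $d>0$ such that $\mathcal I=[e_0-3d,e_0+3d]$ lies in $(-h,h)\setminus\{0\}$. Put $\mathcal I_0=(e_0-d,e_0+d)$.

Eliminating the sites outside $B$ produces a matrix $\Theta$ supported on the boundary sites of $B$, with $\operatorname{Im}\Theta\le0$. Let $H^0_B$ be the hopping matrix on $B$. Let $\sigma$ be a potential on $B$ with $\sigma_x=0$ and $|\sigma_y|\le d'\le d$. For $\operatorname{Im}z>0$, the function
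$$
\varphi(z)=(H^0_B+\sigma+\Theta-z)^{-1}(x,x)
$$
has positive imaginary part and behaves as $-1/z$ at infinity. It is therefore the Stieltjes transform of a probability measure $\nu$.

Apply the resolvent identity with the inner square $B_{r-1}(x)$, and bound the full resolvent by $1/\operatorname{Im}z$. For $\operatorname{Im}z>5$, this shows that $\varphi(z)$ tends to the Green function of the clean lattice as $r\to\infty$ and $d'\to0$, uniformly in $\Theta$ and $\sigma$. Along any such sequence, $\nu$ therefore converges weakly to the clean density of states, which is positive on $(-4,4)$. So we can fix $r$ and $d'$ such that $\nu(E-\mathcal I_0)\ge c$ for all $\Theta$ and $\sigma$.

Now write $\epsilon_y=e+\sigma_y$ on $B$, with $e\in\mathcal I_0$. This change of variables has unit Jacobian and stays within the allowed cube. Subtract $i\tau$ from the energies in $B$, so that $g_x$ becomes
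$$
\varphi(E-e+i\tau)=\frac1{\epsilon_x-p_x^\tau},\qquad p_x^\tau\to p_x\quad(\tau\downarrow0).
$$
Integrate the imaginary part over $e$ and $\sigma$. Stieltjes inversion and Fatou's lemma give
$$
\liminf_{\tau\downarrow0}\mathbb E_B\,\Phi(p_x^\tau)\ge c_1>0,\qquad \Phi(p)=\int_{\mathcal I_0}\operatorname{Im}\frac{de}{e-p}\in[0,\pi].
$$
If $\operatorname{Re}p\notin\mathcal I$, then $\Phi(p)\le\operatorname{Im}p/(2d)$. Hence $\pi\,\mathbb P_B(\mathcal C_x)+c_0/(2d)\ge c_1$. Choosing $c_0=c_1d$ gives $\mathbb P_B(\mathcal C_x)\ge c_1/(2\pi)$.

For general $B\supset B_r(x)$, Lemma 1(ii) gives
$$
\Big|\frac{A_x}F\Big|=\frac{|\hat u_x\hat v_xQ|}{|\hat G_{xx}|^2|\hat F|}\ge cJ_x^B\,\frac{|\hat u_x|}{\|\hat u_x\|}\,\frac{|\hat v_x|}{\|\hat v_x\|}\,\frac{|Q|}{\|Q\|}.
$$
By Lemma 1(i), the last three ratios exceed a positive constant outside an event of probability $c_1/(4\pi)$. Intersecting with $\mathcal C_x$ proves the lemma. ∎

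## Appendix B: Two probabilistic estimates

**Proof of Lemma 3.** Put $\mathcal A=\sum_j|A_j|$. Taking either the real or the imaginary part of $X$, we obtain a constant plus $\sum_j\alpha_jY_j$. Here $Y_j=1/(\epsilon_j-q_j)$, the $\alpha_j$ are real, and $\alpha:=\sum_j|\alpha_j|\ge\mathcal A/2$.

The density of $Y_j$ is at most $2h$, and it equals $1/(2hy^2)$ for $|y|\ge y_0=1/(h-h')$. Its characteristic function therefore satisfies
$$
|\phi_j(\xi)|\le1-\frac1h\int_{y_0}^\infty\frac{1-|\cos\xi y|}{y^2}\,dy\le e^{-c\min\{|\xi|,1\}}.
$$
Plancherel's identity gives $\int|\phi_j|^2\le4\pi h$. Together these imply $\int|\phi_j|^\ell\le C/\ell$ for all $\ell\ge2$.

If some $|\alpha_j|>\alpha/2$, the density of $\sum_j\alpha_jY_j$ is at most $4h/\alpha$. Otherwise, following Ball [21], apply Hölder's inequality with the exponents $\alpha/|\alpha_j|$, omitting zero coefficients:
$$
\int\prod_j|\phi_j(\alpha_j\xi)|\,d\xi\le C/\alpha.
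$$
In both cases $\mathbb P(|X|\le\tau)\le C\tau/\mathcal A$ for all $\tau>0$.

With $\pi_j=|A_j|/\mathcal A$, it follows that $\mathbb E\min\{1,|A_j/X|\}\le C\pi_j\ln(e/\pi_j)$. Summing over $j$ and using $\sum_j\pi_j\ln(1/\pi_j)\le\ln n$ finishes the proof. ∎

**Proof of Lemma 4.** Given $\gamma'$, the variable $\gamma^{\mathsf T}t\gamma'$ is complex Gaussian with variance $\|t\gamma'\|^2$. The ratio $\|t\gamma'\|^2/\|t\|^2$ is a convex combination of standard exponential variables. Jensen's inequality gives
$$
\mathbb E|\gamma^{\mathsf T}t\gamma'|^3\le C\|t\|^3,\qquad \mathbb E|\gamma^{\mathsf T}t\gamma'|^{-3/2}\le C\|t\|^{-3/2},
$$
and likewise for $A\ne0$. Hölder's inequality yields the upper bound. By Markov's inequality, the events $|\gamma^{\mathsf T}A\gamma'|\ge c\|A\|$ and $|\gamma^{\mathsf T}t\gamma'|\le C\|t\|$ hold together with probability at least $1/2$. This yields the lower bound. ∎
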